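\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{defi}{Definition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{rem}[teor]{Remark}
\newtheorem{exem}[teor]{Example}
\newtheorem{ques}[teor]{Question}

\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Ox}{\mathcal{O}}
\newcommand{\X}{\mathbb{X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\add}{add}

\title{On module hearts over Noetherian algebras and proper schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

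\begin{abstract}
{\bf Let $\D$ be the unbounded derived category of a Noetherian algebra,
or of a scheme which is proper over a commutative noetherian ring.
Consider a t-structure in $\D$ at finite distance from the standard one,
and assume that it is smashing or that it is co-smashing. We prove that
its heart is a module category exactly when the t-structure is generated
by a classical silting object. The reason is that the smashing and
co-smashing conditions imply each other once the heart is a Grothendieck
category with a finitely generated generator. Over an artinian or a
complete local base, any such heart is already a module category. We
deduce that: i) self-small bounded silting complexes over Noetherian
algebras are compact; ii) the K\"onig-Yang bijection accounts for all
these module hearts over a finite dimensional algebra; iii) the
projective schemes whose category of quasi-coherent sheaves can be tilted
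to a module category are precisely those found by Van den Bergh.}
\end{abstract}

{\bf Mathematics Subject Classification: 18G80, 16E35, 18E10, 14F08}

\section{Introduction}

A t-structure, in the sense of Beilinson, Bernstein and Deligne
\cite{BBD}, singles out an abelian subcategory of a triangulated
category, its heart. One derived category usually contains a great many
hearts. Those which are equivalent to the category of all modules over a
ring are of special interest, since they are the ones that reduce
questions about the derived category to ring theory. The known way to
produce them is to start with a classical, that is compact, silting
object $T$. The t-structure generated by $T$ has the modules over
$\End(T)^{op}$ as its heart (see \cite{HKM}). The problem addressed here
is whether there is any other way.

The problem was first studied for the t-structure that Happel, Reiten and
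Smal\o\ \cite{HRS} attach to a torsion pair in a module category.
Faithful torsion pairs were treated in \cite{CGM} and \cite{CMT}. Mantese
and Tonolo \cite{MT} proved that, when the pair is faithful or the ring
is poised and semiperfect, a module heart always comes from a two-term
complex of finitely generated projectives as in \cite{HKM}. Parra and
Saor\'in \cite{PS2} gave a criterion valid for all torsion pairs, worked
it out for many hereditary ones, and found a module heart which does not
come from such a complex. In \cite{PS3} they settled the case of
compactly generated t-structures over a commutative noetherian ring, by
means of the classification of these t-structures.

For general t-structures two results are closest to ours. K\"onig and
Yang \cite{KY} proved that, over a finite dimensional algebra, each
bounded t-structure with a length heart on the bounded derived category
of finite dimensional modules comes from a silting object (see \cite{Fu}
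for an extension to other base rings). There the finiteness of the
objects of the heart is part of the hypotheses. Nicol\'as, Saor\'in and
Zvonareva \cite{NSZ} asked whether silting theory accounts for all module
hearts in the unbounded setting. They proved that classical silting
objects correspond to the nondegenerate t-structures with a module heart
which are \emph{both} smashing and co-smashing. However, the t-structures
that occur in practice come with just one of these two properties. Those
which are compactly generated, cosilting or given by a torsion pair are
smashing, while those given by large silting objects are co-smashing
(see \cite{AMV2}, \cite{PV}).

We show that one property is enough whenever the morphisms between
compact objects form finitely generated modules over a commutative
noetherian ring $k$. No finiteness is assumed on the objects of the heart
or on the ring that it defines. In the following list, $\D$ is the
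derived category of a Noetherian $k$-algebra or of a proper $k$-scheme,
and $\tau$ is an intermediate t-structure in $\D$, with heart $\Ha$ (the
terms are explained in section \ref{sec.prel}).

\begin{enumerate}
\item (Theorem \ref{teor.main}) If $\tau$ is smashing or co-smashing,
then $\Ha$ is a module category if, and only if, $\tau$ is generated by a
classical silting object. In particular, $\Ha$ is then the module
category of a Noetherian $k$-algebra.

\item (Theorems \ref{teor.smashing} and \ref{teor.cosmashing}) If $\Ha$
is a Grothendieck category with a finitely generated generator, then
$\tau$ is smashing if, and only if, it is co-smashing. In that case $\Ha$
is locally noetherian and has exact products.

\item (Part of theorem \ref{teor.main}) If $\tau$ is smashing or
co-smashing and $k$ is artinian or complete local, then $\Ha$ is a module
category as soon as it is a Grothendieck category with a finitely
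generated generator.

\item (Corollary \ref{cor.selfsmall}) Every self-small bounded silting
complex over a Noetherian algebra is compact. This fails over the first
Weyl algebra (example \ref{exem.Weyl}).

\item (Corollaries \ref{cor.restriction} and \ref{cor.KY}) Over a
Noetherian algebra, the t-structures in the first item with a module
heart restrict to the bounded derived category of finitely generated
modules. Over a finite dimensional algebra they are in bijection with the
t-structures of K\"onig and Yang.

\item (Theorem \ref{teor.VdB}) For a projective $k$-scheme $\X$, some
torsion pair in $\Qcoh(\X)$ has a module heart if, and only if, the
fibres of $\X$ over $k$ have dimension at most one and
$H^1(\X,\Ox_\X)=0$. The `if' part is due to Van den Bergh \cite{VdB}, and
the corresponding hearts have recently been described by Tomonaga
\cite{To} over a complete local base.
\end{enumerate}

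The first three results are proved for differential graded algebras, so
that rings and schemes are treated at once. Our method does not reach the
t-structures which are neither smashing nor co-smashing, and we leave
that case open (question \ref{ques.mixed}).

Both halves of the second result are proved by a descending induction.
In a certain direct system, each element of the relevant top degree dies
at some stage. We show that the transition maps have finitely generated
image in that degree, so that all the elements die at the same stage and
the degree drops by one. The finite generation is obtained by comparing
products with coproducts, in the tradition of Chase \cite{Ch}.

Section 2 fixes the terminology. Sections 3 and 4 deal with smashing and
co-smashing t-structures, respectively, and section 5 draws the main
theorem from them. Section 6 contains the applications to Noetherian
algebras and section 7 those to schemes. The last section has two
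examples which delimit the results.

\section{Terminology and preliminaries} \label{sec.prel}

The letter $k$ will always stand for a commutative noetherian ring. A
\emph{Noetherian algebra} is a $k$-algebra which is finitely generated as
a $k$-module. Modules are left modules, and $R-\text{Mod}$ (resp.
$R-\text{mod}$) is the category of all (resp. finitely generated)
$R$-modules. By a \emph{module category} we mean a category equivalent to
$S-\text{Mod}$, where $S$ is any ring. A cocomplete abelian category is a
module category exactly when it has a \emph{progenerator}, i.e. a compact
projective generator.

An object $M$ of a Grothendieck category is \emph{finitely generated}
when it is not the union of a directed family of proper subobjects. Then
$\Hom(M,?)$ preserves coproducts. If there is a finitely generated
generator, as happens in module categories, then each object is the
directed union of its finitely generated subobjects.

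In sections 2 to 5 we fix a dg $k$-algebra $A$ such that
\begin{center}
\emph{$H^i(A)$ is a finitely generated $k$-module, for each
$i\in\mathbb{Z}$,}
\end{center}
and we put $\D=\D(A)$. We write $\D^c$ for the subcategory of compact
objects, which is the thick subcategory generated by $A$. Thus
$\Hom_\D(Z,Z')$ is a finitely generated $k$-module, for all
$Z,Z'\in\D^c$. Brown representability holds for $\D$ and for its dual
(see \cite{Kr2}). There are two main cases, which we call the
\emph{standard cases}:

\begin{enumerate}
\item[a)] $H^i(A)=0$ for $i>0$. This includes $\D=\D(R)$, for a
Noetherian algebra $R$.
\item[b)] $\D=\D(\Qcoh(\X))$, for a scheme $\X$ proper over $k$. Here $A$
is the derived endomorphism algebra of a compact generator (see
\cite[Section 3.1]{BVdB}), and the compact objects are the perfect
complexes.
\end{enumerate}
In both cases $(\D^{\leq 0},\D^{\geq 0})$ denotes the standard
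t-structure, defined by the cohomology modules or sheaves.

We write a t-structure in $\D$ as $\tau=(\U,\W)$, where $\U$ is the aisle
and $\W=\U^\perp[1]$. Its heart is $\Ha=\U\cap\W$. The truncation
functors are $\tau^{\leq n}:\D\rightarrow\U[-n]$ and
$\tau^{\geq n}=\tau^{>n-1}:\D\rightarrow\W[-n]$, and the cohomological
functors are $H_\tau^n:\D\rightarrow\Ha$. For $M\in\Ha$, $U\in\U$ and
$W\in\W$ we have
$$\Hom_\D(U,M)\cong\Hom_\Ha(H^0_\tau(U),M),\qquad
\Hom_\D(M,W)\cong\Hom_\Ha(M,H^0_\tau(W)).$$
The t-structure is \emph{nondegenerate} when
$\bigcap_n\U[n]=0=\bigcap_n\W[n]$. In that case $\U$ and $\W$ are
determined by the vanishing of the functors $H^n_\tau$. It is
\emph{smashing} when $\W$ is closed under coproducts. Then $\Ha$ is
closed under coproducts in $\D$, and $H^0_\tau$ preserves coproducts.
Dually, $\tau$ is \emph{co-smashing} when $\U$ is closed under products.
Then $\Ha$ is closed under products in $\D$, these are exact in $\Ha$,
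and $H^0_\tau$ preserves them. We say that $\tau$, or $\U$, is
\emph{compactly generated} when $\U^\perp$ is the right orthogonal of a
set of compact objects of $\U$.

An object $T\in\D^c$ is \emph{classical silting} when it generates $\D$
and $\Hom_\D(T,T[i])=0$ for $i>0$. The t-structure that it generates is
$\tau_T=(T^{\perp_{>0}},T^{\perp_{<0}})$, where $T^{\perp_{>0}}$ (resp.
$T^{\perp_{<0}}$) consists of the objects $Y$ with $\Hom_\D(T,Y[i])=0$
for all $i>0$ (resp. $i<0$). This t-structure is smashing and
co-smashing, and $\Hom_\D(T,?)$ identifies its heart with
$\End_\D(T)^{op}-\text{Mod}$. Two classical silting objects are
\emph{equivalent} when they have the same additive closure, and this
happens exactly when they generate the same t-structure (see \cite{HKM},
\cite{NSZ}).

Direct limits in $\D$ will mean directed homotopy colimits. They are
taken in the stable $\infty$-category of dg $A$-modules, where the
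truncation functors of any t-structure are also defined (see
\cite[Section 1.2.1]{L2}). We use three facts about them. Firstly,
$\Hom_\D(Z,?)$ preserves direct limits when $Z$ is compact. Secondly,
aisles are closed under direct limits. Finally, the restriction
$H_\tau^n:\U[-n]\rightarrow\Ha$ preserves direct limits, because it is a
left adjoint. The following lemma is well known.

\begin{lemma} \label{lem.ind}
Each object of a compactly generated aisle $\U_0$ is a direct limit of
objects of $\U_0\cap\D^c$.
\end{lemma}
\begin{proof}
The subcategory $\mathcal{C}=\U_0\cap\D^c$ is closed under finite
homotopy colimits and extensions. The class $\mathcal{I}$ of direct
limits of objects of $\mathcal{C}$ is then a copy of
$\text{Ind}(\mathcal{C})$, closed under all homotopy colimits (see
\cite[Sections 5.3.5 and 5.5.1]{L1}). Let
$Y'\rightarrow Y\rightarrow Y''\stackrel{+}{\rightarrow}$ be a triangle
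with $Y',Y''\in\mathcal{I}$. In order to see that $Y\in\mathcal{I}$ we
may assume, by pulling back, that $Y''\in\mathcal{C}$. Write
$Y'=\varinjlim C_\beta$, with $C_\beta\in\mathcal{C}$. The map
$Y''[-1]\rightarrow Y'$ factors through some $C_\beta$, and $Y$ is the
direct limit of the cones of the maps $Y''[-1]\rightarrow C_\gamma$, for
$\gamma\geq\beta$. These cones are in $\mathcal{C}$. So $\mathcal{I}$
contains $\mathcal{C}$ and is closed under coproducts, extensions and
positive shifts. Hence $\mathcal{I}=\U_0$ (see \cite[Theorem 12.1]{KN}).
\end{proof}

\begin{defi} \label{def.bounded}
A t-structure $\tau=(\U,\W)$ in $\D$ is \emph{of bounded type} when it is
nondegenerate and there is an integer $l\geq 0$ such that:
\begin{enumerate}
\item[(B1)] each product of objects of $\U$ is in $\U[-l]$;
\item[(B2)] there is a compactly generated aisle $\U_0$ with
$\U\subseteq\U_0\subseteq\U[-l]$.
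\end{enumerate}
In the standard cases, $\tau$ is called \emph{intermediate} when
$\D^{\leq -m}\subseteq\U\subseteq\D^{\leq m}$, for some $m\geq 0$.
\end{defi}

\begin{lemma} \label{lem.intermediate}
In the standard cases, the following assertions hold:
\begin{enumerate}
\item Each intermediate t-structure is of bounded type;
\item If $T$ is classical silting, then $\tau_T$ is intermediate.
\end{enumerate}
\end{lemma}
\begin{proof}
1) Being of bounded type is inherited by any t-structure whose aisle lies
between two shifts of the given one. So it is enough to consider the
standard t-structure, which is nondegenerate. In case a) its aisle is
generated by $A$ and is closed under products. In case b) its aisle is
compactly generated by \cite[Proposition 9.6.1.2]{L3}. To check (B1),
cover $\X$ by $d+1$ affine open subsets. By the \v{C}ech resolution, an
object $Y\in\D^{\leq 0}$ is a finite iterated extension of objects
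$j_*j^*Y[-p]$, where $0\leq p\leq d$ and $j$ is the inclusion of an
intersection of members of the covering. These intersections are affine,
so that $j_*$ is t-exact, and $j_*$ preserves products. Since products
are t-exact over an affine scheme, a product of objects of $\D^{\leq 0}$
is in $\D^{\leq d}$.

2) Since $T$ is compact, for $m$ large enough we have $T\in\D^{\leq m}$
and $\Hom_\D(T,?)$ vanishes on $\D^{\leq -m-1}$. These give the two
inclusions.
\end{proof}

\section{The case of a smashing t-structure}

In this section $\tau=(\U,\W)$ is a smashing t-structure in $\D$ whose
heart $\Ha$ is a Grothendieck category with a finitely generated
generator $G$.

The functor $H^0_\tau$ is cohomological, preserves coproducts and takes
values in an AB5 category. By a result of Krause \cite[Section 2]{Kr1},
it is the composition of the restricted Yoneda functor
$\D\rightarrow\text{Mod}-\D^c$ with an exact functor which preserves
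coproducts. Consequently, $H^0_\tau(Y)$ is the sum of the images of the
maps $H^0_\tau(Z)\rightarrow H^0_\tau(Y)$ induced by the morphisms
$Z\rightarrow Y$ with $Z$ compact. In particular:

\begin{enumerate}
\item[($*$)] Each finitely generated subobject of $H^0_\tau(Y)$ is
contained in the image of $H^0_\tau(g)$, for some morphism
$g:Z\rightarrow Y$ with $Z\in\D^c$.
\end{enumerate}

\begin{defi}
A \emph{marked object} is a pair $(Z,N)$, where $Z\in\D^c$ and $N$ is a
finitely generated subobject of $H^0_\tau(Z)$. A \emph{refinement} of it
is a marked object $(Z',N')$ together with a morphism
$f:Z'\rightarrow Z$ such that $N\subseteq H^0_\tau(f)(N')$. A morphism
$f:Z'\rightarrow Z$ in $\D^c$ \emph{has weight $\leq n$} when
$\varphi\circ f=0$, for each morphism $\varphi:Z\rightarrow Y$ with
$Y\in\U[n+1]$.
\end{defi}

Refinements can be composed. The notion of weight is analogous to that of
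the morphisms killing weights of Bondarko \cite{Bo}, although no weight
structure is available here. Our goal is to find refinements of weight
$\leq 0$.

\begin{lemma} \label{lem.kill}
Let $(Z,N)$ be a marked object and let $\varphi:Z\rightarrow Y$ be a
morphism such that $H^0_\tau(Y)=0$. There is a refinement
$f:(Z',N')\rightarrow(Z,N)$ such that $\varphi\circ f=0$.
\end{lemma}
\begin{proof}
Complete $\varphi$ to a triangle
$F\rightarrow Z\rightarrow Y\stackrel{+}{\rightarrow}$. The map
$H^0_\tau(F)\rightarrow H^0_\tau(Z)$ is an epimorphism, so $N$ is
contained in the image of a finitely generated subobject of
$H^0_\tau(F)$. By ($*$), there is a morphism $Z'\rightarrow F$, with $Z'$
compact, such that the composition $f:Z'\rightarrow F\rightarrow Z$
satisfies $N\subseteq\text{Im}(H^0_\tau(f))$. Since $N$ is finitely
generated, it is contained in the image of a finitely generated subobject
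$N'$ of $H^0_\tau(Z')$.
\end{proof}

The hypothesis on $A$ enters through the next lemma. Note that $M$ is not
assumed to be compact in $\D$, so that $\Hom_\D(Z,M[n])$ need not be
finitely generated.

\begin{lemma} \label{lem.finite image}
Let $f:Z'\rightarrow Z$ be a morphism in $\D^c$ of weight $\leq n$ and
let $M$ be a finitely generated object of $\Ha$. The image of
$$f^*:\Hom_\D(Z,M[n])\longrightarrow\Hom_\D(Z',M[n])$$
is a finitely generated $k$-module.
\end{lemma}
\begin{proof}
Let $V$ be an injective $k$-module. By Brown representability, for each
compact object $Z$ there is an object $\nu_VZ$ with a natural isomorphism
$$\Hom_\D(?,\nu_VZ)\cong\Hom_k(\Hom_\D(Z,?),V).$$
This construction is a covariant functor of $Z$ and of $V$.

\emph{Step 1: The functor $V\rightsquigarrow\nu_VZ$ preserves
coproducts.} Let $V=\coprod_iV_i$ be a coproduct of injective
$k$-modules, which is injective since $k$ is noetherian. If $Y$ is
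compact, then $\Hom_\D(Z,Y)$ is a finitely generated $k$-module. Hence
$\Hom_\D(Y,?)$ takes the canonical map
$\coprod_i\nu_{V_i}Z\rightarrow\nu_VZ$ to an isomorphism, and this map is
an isomorphism.

\emph{Step 2: For each $k$-linear map
$\alpha:\Hom_\D(Z',M[n])\rightarrow V=\coprod_iV_i$, the image of
$\alpha\circ f^*$ lies in a finite subcoproduct.} Since $f$ has weight
$\leq n$, the functor $\Hom_\D(Y,?)$ annihilates $\nu_{V_i}(f)$, for all
$Y\in\U[n+1]$. Therefore $\nu_{V_i}(f)$ factors through
$W_i:=\tau^{\geq -n}(\nu_{V_i}Z')\in\W[n]$. By step 1, $\nu_V(f)$ factors
as
$$\nu_VZ'\longrightarrow\coprod_iW_i\longrightarrow
\coprod_i\nu_{V_i}Z=\nu_VZ,$$
where the second map is a coproduct of morphisms. As $\tau$ is smashing
and $M$ is finitely generated, we have
$$\Hom_\D\Big(M[n],\coprod_iW_i\Big)\cong
\Hom_\Ha\Big(M,\coprod_iH_\tau^{-n}(W_i)\Big)\cong
\coprod_i\Hom_\D(M[n],W_i).$$
Now view $\alpha$ as a morphism $M[n]\rightarrow\nu_VZ'$. We get that
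$\nu_V(f)\circ\alpha$ factors through finitely many of the $\nu_{V_i}Z$.
This composition corresponds to $\alpha\circ f^*$, which proves the step.

\emph{Step 3: Conclusion.} If $\text{Im}(f^*)$ is not finitely generated,
it contains a strictly ascending chain
$L_1\subsetneq L_2\subsetneq\cdots$ of submodules. Let $L$ be its union
and let $V_i$ be an injective envelope of $L/L_i$. The obvious map
$L\rightarrow\coprod_iV_i$ has all its components nonzero. It extends to
$\Hom_\D(Z',M[n])$ by injectivity, and this contradicts step 2.
\end{proof}

\begin{prop} \label{prop.weight zero}
If $\tau$ satisfies condition (B1), then each marked object has a
refinement of weight $\leq 0$.
\end{prop}
\begin{proof}
Let $(\text{R}_n)$ be the statement that each marked object has a
refinement of weight $\leq n$. Fix a marked object $(Z,N)$.

We first prove $(\text{R}_l)$, where $l$ is given by (B1). Up to
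isomorphism, the morphisms $g:Z'\rightarrow Z$ in $\D^c$ which do not
have weight $\leq l$ form a set. For each of them choose
$\varphi_g:Z\rightarrow Y_g$, with $Y_g\in\U[l+1]$ and
$\varphi_g\circ g\neq 0$. By (B1), the product $\prod_gY_g$ is in
$\U[1]$. Lemma \ref{lem.kill} then gives a refinement $f$ such that
$\varphi_g\circ f=0$ for all $g$. So $f$ is not one of the morphisms $g$,
that is, it has weight $\leq l$.

We now assume $(\text{R}_n)$, with $n\geq 1$, and prove
$(\text{R}_{n-1})$. We construct four successive refinements
$$Z_4\stackrel{f_4}{\longrightarrow}Z_3\stackrel{f_3}{\longrightarrow}
Z_2\stackrel{f_2}{\longrightarrow}Z_1\stackrel{f_1}{\longrightarrow}Z,$$
where the markings are omitted. Choose $f_1$ and $f_2$ of weight
$\leq n$. By lemma \ref{lem.finite image}, the image of
$f_2^*:\Hom_\D(Z_1,G[n])\rightarrow\Hom_\D(Z_2,G[n])$ has finitely many
generators, which define a morphism $Z_2\rightarrow G^r[n]$. Since
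$n\geq 1$, lemma \ref{lem.kill} gives a refinement $f_3$ which
annihilates it. Thus
\begin{equation} \label{eq.kill}
\psi\circ f_2\circ f_3=0,\quad\text{for all }\psi:Z_1\rightarrow G[n].
\end{equation}
Finally choose $f_4$ of weight $\leq n$.

Let $\varphi:Z\rightarrow Y$ be any morphism with $Y\in\U[n]$. Put
$M=H_\tau^{-n}(Y)$ and let $\pi:Y\rightarrow M[n]$ be the truncation map.
Take an exact sequence
$0\rightarrow K\rightarrow G^{(J)}\rightarrow M\rightarrow 0$ in $\Ha$,
where $G^{(J)}$ is also the coproduct in $\D$. The composition
$Z\rightarrow M[n]\rightarrow K[n+1]$ is annihilated by $f_1$. Hence
$\pi\circ\varphi\circ f_1$ factors through $G^{(J)}[n]$ and, by the
compactness of $Z_1$, through a finite coproduct of copies of $G[n]$. By
(\ref{eq.kill}), we get $\pi\circ\varphi\circ f_1\circ f_2\circ f_3=0$.
So $\varphi\circ f_1\circ f_2\circ f_3$ factors through
$\tau^{\leq -n-1}Y\in\U[n+1]$, and it is annihilated by $f_4$. Therefore
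$f_1\circ f_2\circ f_3\circ f_4$ has weight $\leq n-1$.
\end{proof}

\begin{teor} \label{teor.smashing}
Let $\tau$ be a smashing t-structure in $\D$ which satisfies (B1) and
whose heart $\Ha$ is a Grothendieck category with a finitely generated
generator. The following assertions hold:
\begin{enumerate}
\item $\tau$ is co-smashing, and so products are exact in $\Ha$;
\item $\Hom_\Ha(M,M')$ is a finitely generated $k$-module, for all
finitely generated objects $M$ and $M'$ of $\Ha$;
\item $\Ha$ is locally noetherian.
\end{enumerate}
\end{teor}
\begin{proof}
1) Let $Y=\prod_iY_i$, with $Y_i\in\U$, and let $j\geq 1$. Consider a
marked object $(Z,N)$ and a morphism $\varphi:Z\rightarrow Y[j]$. A
refinement $f$ of weight $\leq 0$ annihilates all components of
$\varphi$, and hence $\varphi\circ f=0$. This implies that
$H^0_\tau(\varphi)$ vanishes on $N$. As $N$ is arbitrary, we get
$H^0_\tau(\varphi)=0$, and then ($*$) gives $H^j_\tau(Y)=0$. Since
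$Y\in\U[-l]$, it follows that $Y\in\U$.

2) By ($*$), there are a marked object $(Z,N)$ and a morphism
$g:Z\rightarrow M$ such that $H^0_\tau(g)(N)=M$. Let $f:Z'\rightarrow Z$
be a refinement of weight $\leq 0$. Then $H^0_\tau(g\circ f)$ is an
epimorphism, so that the composition
$$\Hom_\Ha(M,M')\stackrel{g^*}{\longrightarrow}\Hom_\D(Z,M')
\stackrel{f^*}{\longrightarrow}\Hom_\D(Z',M')$$
is injective. Its image is finitely generated by lemma
\ref{lem.finite image}.

3) Since $G$ is a generator, the assignment
$K\rightsquigarrow\Hom_\Ha(G,K)$ is strictly increasing from the
subobjects of $G$ to the $k$-submodules of $\End_\Ha(G)$. By assertion 2,
$G$ is a noetherian object.
\end{proof}

Over a complete base the generator can be made projective. Recall that a
commutative artinian ring is a finite product of complete local rings.

\begin{prop} \label{prop.projective}
In the situation of theorem \ref{teor.smashing}, suppose that $k$ is a
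finite product of complete local rings. Then $\Ha$ is a module category.
\end{prop}
\begin{proof}
Say that a morphism $g:M'\rightarrow M$ of $\Ha$ is \emph{projective}
when it factors through each epimorphism onto $M$. This means that
$\Ext^1_\Ha(g,?)=0$, so that these morphisms form a two-sided ideal of
$\Ha$.

We claim that there is a projective epimorphism $G^r\rightarrow G$, for
some integer $r$. Let $\Sigma$ be the set of all non-projective morphisms
$g:G^s\rightarrow G$, with $s\in\mathbb{N}$. For each $g\in\Sigma$ choose
an epimorphism $E_g\rightarrow G$ through which $g$ does not factor.
Products being exact, $\prod_gE_g\rightarrow G^\Sigma$ is an epimorphism.
Its pullback along the diagonal is an epimorphism $E\rightarrow G$ which
factors through all the $E_g$. As $G$ is a finitely generated generator,
there is a morphism $G^r\rightarrow E$ whose composition with
$E\rightarrow G$ is an epimorphism. This composition is not in $\Sigma$,
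which proves the claim.

The $k$-algebra $S=\End_\Ha(G)$ is finitely generated as a $k$-module.
So it is semiperfect, and its Jacobson radical $J$ has a power contained
in $\mathbf{m}S$, where $\mathbf{m}$ is the Jacobson radical of $k$.
Decompose $G$ as a finite coproduct of objects with local endomorphism
rings. Let $P$ be the sum of those summands which are projective, and let
$e\in S$ be the corresponding idempotent. If $g\in S$ is a projective
morphism, then none of its components between two non-projective summands
is an isomorphism. Hence $g\in SeS+J$.

Let $Q$ be the quotient of $G$ by the trace of $P$, and note that $S$
acts on $Q$. By the claim, $G$ is the sum of the images of its projective
endomorphisms. Therefore $JQ=Q$, and so $\mathbf{m}Q=Q$. If $Q$ were
nonzero it would have a simple quotient $L$, which would also satisfy
$\mathbf{m}L=L$. But $\End_\Ha(L)$ is a division ring and a finitely
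generated $k$-module, so that $\mathbf{m}L=0$. It follows that $Q=0$.
Then $P$ is a finitely generated projective generator of $\Ha$.
\end{proof}

\section{The case of a co-smashing t-structure}

In this section $\tau=(\U,\W)$ is a co-smashing t-structure in $\D$, and
its heart $\Ha$ is again a Grothendieck category with a finitely
generated generator $G$. The argument is not the formal dual of the
previous one, since we do not know yet that $H^0_\tau$ preserves
coproducts, and ($*$) is not available. The following lemma takes the
place of lemma \ref{lem.finite image}.

\begin{lemma} \label{lem.finite image 2}
Let $u:X\rightarrow Y$ be a morphism, with $X\in\D^c$ and $Y\in\U$. The
image of $H^0_\tau(u)$ is contained in a finitely generated subobject of
$M:=H^0_\tau(Y)$.
\end{lemma}
\begin{proof}
Put $I=\Hom_\Ha(G,H^0_\tau(X))$. The $k$-module $k^I$ is flat because $k$
is noetherian. For each dg $A$-module $C$ there is a natural morphism
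$C\otimes_kk^I\rightarrow C^I$. It is an isomorphism in $\D$ when $C=X$,
since each $H^i(X)$ is a finitely presented $k$-module. Therefore
$u^I:X^I\rightarrow Y^I$ factors through $Y\otimes_kk^I$.

By Lazard's theorem, $k^I$ is a direct limit of finitely generated free
$k$-modules $F_\lambda$. Then
$Y\otimes_kk^I=\varinjlim(Y\otimes_kF_\lambda)$ is a direct limit of
objects of $\U$, and $H^0_\tau$ preserves it. So
$H^0_\tau(Y\otimes_kk^I)$ is the sum of the images of the maps from $M$
induced by the elements $c=(c_i)_{i\in I}$ of $k^I$. As $\tau$ is
co-smashing, we have $H^0_\tau(Y^I)=M^I$ and
$H^0_\tau(X^I)=H^0_\tau(X)^I$. We conclude that the image of
$$H^0_\tau(u)^I:H^0_\tau(X)^I\longrightarrow M^I$$
is contained in the sum of the images of the morphisms
$(c_i1_M)_{i\in I}:M\rightarrow M^I$, for $c\in k^I$.

Write $M$ as the directed union of its finitely generated subobjects
$M_\alpha$. Each morphism $(c_i1_M)_{i\in I}$ takes $M_\alpha$ into
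$M_\alpha^I$. Hence the image of $H^0_\tau(u)^I$ is contained in the
directed union of the $M_\alpha^I$. Let
$\delta:G\rightarrow H^0_\tau(X)^I$ be the morphism whose $i$-th
component is $i$. Since $G$ is finitely generated,
$H^0_\tau(u)^I\circ\delta$ factors through a single $M_\alpha^I$. This
says that $H^0_\tau(u)\circ i$ factors through $M_\alpha$, for every
morphism $i:G\rightarrow H^0_\tau(X)$. As $G$ is a generator, the image
of $H^0_\tau(u)$ is contained in $M_\alpha$.
\end{proof}

\begin{prop} \label{prop.colimit}
Let $Y\in\U$ be the direct limit of a system $(X_\beta)$ of compact
objects which belong to $\U[-l]$, for a fixed $l\geq 0$. Then the
canonical morphism $\varinjlim H^0_\tau(X_\beta)\rightarrow H^0_\tau(Y)$
is an isomorphism in $\Ha$.
\end{prop}
\begin{proof}
For $n\geq 0$, consider the following statement:
\begin{enumerate}
\item[$(\text{S}_n)$] For each $\beta$ there is a $\gamma\geq\beta$ such
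that the transition map $X_\beta\rightarrow X_\gamma$ factors through
$\tau^{\leq n}X_\gamma$.
\end{enumerate}
If it holds, then for these $\beta$ and $\gamma$ the map
$X_\beta\rightarrow\tau^{>n}X_\gamma$ is zero. By adjunction, so is
$\tau^{>n}X_\beta\rightarrow\tau^{>n}X_\gamma$. No compact object then
has a nonzero morphism to $\varinjlim\tau^{>n}X_\beta$, so that this
direct limit is zero and $Y\cong\varinjlim\tau^{\leq n}X_\beta$. Since
$H^n_\tau$ preserves direct limits in $\U[-n]$, we see that
$(\text{S}_n)$ implies
\begin{equation} \label{eq.colimit}
\varinjlim H^n_\tau(X_\beta)\cong H^n_\tau(Y).
\end{equation}
It is thus enough to prove $(\text{S}_0)$. As $(\text{S}_l)$ is trivial,
we assume $(\text{S}_n)$, with $n\geq 1$, and prove $(\text{S}_{n-1})$.

Given $\beta$, we apply $(\text{S}_n)$ twice and get
$\beta\leq\beta'\leq\gamma$ such that $X_\beta\rightarrow X_{\beta'}$
factors through $\tau^{\leq n}X_{\beta'}$, and
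$X_{\beta'}\rightarrow X_\gamma$ factors through $\tau^{\leq n}X_\gamma$.
Apply lemma \ref{lem.finite image 2} to the morphism
$X_{\beta'}[n]\rightarrow(\tau^{\leq n}X_\gamma)[n]$. It shows that the
image of $H^n_\tau(X_{\beta'})\rightarrow H^n_\tau(X_\gamma)$ lies in a
finitely generated subobject. The direct limit in (\ref{eq.colimit}) is
zero, because $Y\in\U$ and $n\geq 1$. By the AB5 condition, that
subobject is then mapped to zero in $H^n_\tau(X_\epsilon)$, for some
$\epsilon\geq\gamma$. So
$H^n_\tau(X_{\beta'})\rightarrow H^n_\tau(X_\epsilon)$ is the zero map.
This means that the composition
$$\tau^{\leq n}X_{\beta'}\longrightarrow\tau^{\leq n}X_\epsilon
\longrightarrow H^n_\tau(X_\epsilon)[-n]$$
is zero, and hence its first map factors through
$\tau^{\leq n-1}X_\epsilon$. Therefore $X_\beta\rightarrow X_\epsilon$
also factors through $\tau^{\leq n-1}X_\epsilon$.
\end{proof}

\begin{teor} \label{teor.cosmashing}
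Let $\tau$ be a nondegenerate co-smashing t-structure in $\D$ which
satisfies (B2) and whose heart is a Grothendieck category with a finitely
generated generator. Then $\tau$ is smashing.
\end{teor}
\begin{proof}
Let $W=\coprod_iW_i$, where $W_i\in\U^\perp$ for all $i$, and put
$Y=\tau^{\leq 0}W$. By (B2) and lemma \ref{lem.ind}, we can write
$Y=\varinjlim X_\beta$, with all the $X_\beta$ compact and in $\U[-l]$.
Each composition $X_\beta\rightarrow Y\rightarrow W$ factors through a
finite subcoproduct of $W$. This subcoproduct is in $\U^\perp$, and so
the induced map $H^0_\tau(X_\beta)\rightarrow H^0_\tau(Y)=H^0_\tau(W)$ is
zero. By proposition \ref{prop.colimit}, we get $H^0_\tau(W)=0$.

The same argument applies to the family $(W_i[-j])_i$, for each
$j\geq 0$. Hence $H^{-j}_\tau(W)=0$ for all $j\geq 0$. By nondegeneracy,
$W$ is in $\U^\perp$.
\end{proof}

\section{When is the heart a module category?}

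We can now prove the main result. For t-structures known to be both
smashing and co-smashing, the equivalence of its first two assertions is
due to Nicol\'as, Saor\'in and Zvonareva \cite{NSZ}. We include their
representability argument for completeness.

\begin{teor} \label{teor.main}
Let $A$ be a dg $k$-algebra whose cohomology modules are finitely
generated over $k$, and let $\tau$ be a t-structure of bounded type in
$\D=\D(A)$. For instance, $\tau$ can be an intermediate t-structure in
the derived category of a Noetherian algebra or of a proper $k$-scheme.
Suppose that $\tau$ is smashing or that it is co-smashing. The following
assertions are equivalent:
\begin{enumerate}
\item The heart $\Ha$ of $\tau$ is a module category;
\item $\tau=\tau_T$, for some classical silting object $T$ of $\D$.
\end{enumerate}
In this case $\Ha$ is equivalent to $S-\text{Mod}$, where
$S=\End_\D(T)^{op}$ is a Noetherian $k$-algebra. When $k$ is a finite
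product of complete local rings, the assertions are also equivalent to:
\begin{enumerate}
\item[3.] $\Ha$ is a Grothendieck category with a finitely generated
generator.
\end{enumerate}
\end{teor}
\begin{proof}
The implications $2)\Longrightarrow 1)\Longrightarrow 3)$ hold for any
$k$, and $\End_\D(T)$ is finitely generated over $k$ because $T$ is
compact. Whenever assertion 3 holds, theorems \ref{teor.smashing} and
\ref{teor.cosmashing} show that $\tau$ is both smashing and co-smashing.

$1)\Longrightarrow 2)$ Let $P$ be a progenerator of $\Ha$ and consider
the cohomological functor $h=\Hom_\Ha(P,H^0_\tau(?))$ on $\D$. It
preserves products since $\tau$ is co-smashing. By Brown representability
for the dual, we have $h\cong\Hom_\D(T,?)$ for some object $T$. It also
preserves coproducts, since $\tau$ is smashing and $P$ is compact in
$\Ha$. So $T$ is compact in $\D$.

As $P$ is a generator, we have $\Hom_\D(T,Y[i])=0$ if, and only if,
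$H^i_\tau(Y)=0$. The nondegeneracy of $\tau$ then implies that $T$
generates $\D$, that $\U=T^{\perp_{>0}}$ and that $\W=T^{\perp_{<0}}$.
Finally, $h$ vanishes on $\U^\perp$, so that $T\in\U=T^{\perp_{>0}}$.
Therefore $T$ is classical silting and $\tau=\tau_T$.

$3)\Longrightarrow 1)$ (assuming that $k$ is a finite product of complete
local rings) Since $\tau$ is smashing, this is proposition
\ref{prop.projective}.
\end{proof}

Together with lemma \ref{lem.intermediate}, the theorem gives the
following classification.

\begin{cor} \label{cor.bijection}
In the standard cases, the assignment $T\rightsquigarrow\tau_T$ is a
bijection from the equivalence classes of classical silting objects of
$\D$ onto each of the following classes, which therefore coincide:
\begin{enumerate}
\item The intermediate smashing t-structures whose heart is a module
category;
\item The intermediate co-smashing t-structures whose heart is a module
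category;
\item The intermediate compactly generated t-structures whose heart is a
module category.
\end{enumerate}
\end{cor}

The proof in section 3 uses that $H^0_\tau$ preserves coproducts, and the
one in section 4 uses that it preserves products. We have not been able
to dispense with both properties at once.

\begin{ques} \label{ques.mixed}
Let $R$ be a finite dimensional algebra. Can an intermediate t-structure
in $\D(R)$ which is neither smashing nor co-smashing have a module
category as its heart?
\end{ques}

\section{The case of a Noetherian algebra}

In this section $R$ is a Noetherian algebra and $\D=\D(R)$. Recall that a
\emph{bounded silting complex} is a bounded complex $T$ of projective
$R$-modules such that $\Hom_\D(T,T^{(I)}[i])=0$, for all sets $I$ and all
$i>0$, and such that $R$ is in the thick subcategory generated by the
coproducts of copies of $T$. The pair
$\tau_T=(T^{\perp_{>0}},T^{\perp_{<0}})$ is then an intermediate
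t-structure, which is clearly co-smashing, and $H^0_{\tau_T}(T)$ is a
projective generator of its heart (see \cite[Section 4]{AMV1} and
\cite[Section 4]{PV}). The complex $T$ is \emph{self-small} when
$\Hom_\D(T,?)$ preserves the coproducts of copies of $T$.

\begin{cor} \label{cor.selfsmall}
Each self-small bounded silting complex over a Noetherian algebra is a
compact object of the derived category.
\end{cor}
\begin{proof}
Put $\tau=\tau_T$ and $P=H^0_\tau(T)$. The functor $\Hom_\D(T,?)$
vanishes on $\U[1]$ and on $\U^\perp$, which gives a natural isomorphism
\begin{equation} \label{eq.represent}
\Hom_\D(T,?)\cong\Hom_\Ha(P,H^0_\tau(?)).
\end{equation}
The object $H^0_\tau(T^{(I)})$ is the coproduct of $I$ copies of $P$ in
$\Ha$. So $P$ is a self-small projective generator of $\Ha$. It is then
compact in $\Ha$, because each morphism $P\rightarrow\coprod_iM_i$ lifts
along a coproduct of epimorphisms $P^{(J_i)}\rightarrow M_i$. Hence $\Ha$
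is a module category, and $\tau$ is smashing by theorem
\ref{teor.cosmashing}. Now the right hand side of (\ref{eq.represent})
preserves coproducts.
\end{proof}

\begin{cor} \label{cor.restriction}
Let $\tau$ be an intermediate t-structure in $\D(R)$, smashing or
co-smashing, whose heart is a module category. Then $\tau$ restricts to a
bounded t-structure in $\D^b(R-\text{mod})$, whose heart is equivalent to
$S-\text{mod}$ for a Noetherian algebra $S$.
\end{cor}
\begin{proof}
By theorem \ref{teor.main}, we have $\tau=\tau_T$ with $T$ classical
silting. The objects $T$ and $R$ generate the same thick subcategory. So
a complex $Y$ is in $\D^b(R-\text{mod})$ if, and only if,
$\coprod_{i\in\mathbb{Z}}\Hom_\D(T,Y[i])$ is a finitely generated
$k$-module. This condition is preserved by the truncation functors of
$\tau_T$, and it forces $H^i_\tau(Y)=0$ for almost all $i$. On the heart,
it singles out the finitely generated modules over $S=\End_\D(T)^{op}$.
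\end{proof}

\begin{cor} \label{cor.KY}
Let $R$ be a finite dimensional algebra over a field. Restriction gives a
bijection between:
\begin{enumerate}
\item The intermediate t-structures in $\D(R)$, smashing or co-smashing,
whose heart is a Grothendieck category with a finitely generated
generator;
\item The bounded t-structures in $\D^b(R-\text{mod})$ whose heart is a
length category.
\end{enumerate}
Each heart in the first class is the module category of a finite
dimensional algebra with the same number of simple modules as $R$.
\end{cor}
\begin{proof}
By theorem \ref{teor.main} and lemma \ref{lem.intermediate}, the first
class consists of the $\tau_T$, with $T$ classical silting. By
\cite[Theorem 6.1]{KY}, taking $T$ to the restriction of $\tau_T$ is a
bijection from the equivalence classes of these objects onto the second
class. The number of non-isomorphic indecomposable summands of $T$ is the
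rank of the Grothendieck group of $\D^c$ (see \cite{AI}), which gives the
final statement.
\end{proof}

We end the section by returning to the setting of \cite{PS2}. For a
torsion pair $\mathbf{t}=(\mathcal{T},\mathcal{F})$ in $R-\text{Mod}$ or
in $\Qcoh(\X)$, the t-structure $\tau_\mathbf{t}$ of \cite{HRS} is given
by
$$\U_\mathbf{t}=\{Y\in\D^{\leq 0}:H^0(Y)\in\mathcal{T}\},\qquad
\W_\mathbf{t}=\{Y\in\D^{\geq -1}:H^{-1}(Y)\in\mathcal{F}\}.$$
It is intermediate, and it is smashing because $\mathcal{F}$ is closed
under coproducts. We write $\Ha_\mathbf{t}$ for its heart. A torsion pair
in $R-\text{Mod}$ is called \emph{HKM} when there is a complex $T$ of
finitely generated projective modules, concentrated in degrees $-1$ and
$0$, such that
\begin{equation} \label{eq.HKM}
\mathcal{T}=\{M:\Hom_\D(T,M[1])=0\},\qquad
\mathcal{F}=\{M:\Hom_\D(T,M)=0\}.
\end{equation}

\begin{rem} \label{rem.HKM}
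The two-term case of theorem \ref{teor.main} says that, over a Noetherian
algebra, $\Ha_\mathbf{t}$ is a module category only when $\mathbf{t}$ is
HKM (compare \cite{MT}). Indeed, we have $\tau_\mathbf{t}=\tau_T$ with
$T$ classical silting. The perfect complex $T$ is in $\D^{\leq 0}$, and
$\Hom_\D(T,M[i])=0$ for all modules $M$ and all $i\geq 2$. So $T$ can be
concentrated in degrees $-1$ and $0$, and (\ref{eq.HKM}) expresses that
$\mathcal{T}$ and $\mathcal{F}$ consist of the modules in $\U_\mathbf{t}$
and in $\U_\mathbf{t}^\perp$, respectively.
\end{rem}

\section{When a category of sheaves tilts to a module category}

In this section $\X$ is a proper scheme over $k$ and
$\D=\D(\Qcoh(\X))$. Theorem \ref{teor.main} turns the known obstructions
to the existence of classical silting objects into obstructions to the
existence of module hearts.

\begin{prop} \label{prop.vanishing}
Suppose that $\D$ has an intermediate t-structure, smashing or
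co-smashing, whose heart is a module category. Then $H^i(\X,\Ox_\X)=0$,
for all $i>0$.
\end{prop}
\begin{proof}
By theorem \ref{teor.main}, there is a classical silting object $T$. The
rest is the usual argument with Hochschild homology, in its topological
version so as to avoid conditions on $k$. The derived endomorphism
algebra $\Lambda$ of $T$ has no cohomology in positive degrees. Hence the
spectrum $THH(\D^c)\simeq THH(\Lambda)$ is connective. By
\cite[Theorem 1.3]{BM}, this spectrum is also obtained by Zariski descent
from the spectra $THH(\Ox_\X(U))$, where $U$ runs over the affine open
subsets. Each commutative ring $C$ is a retract of $THH(C)$, naturally in
$C$. So $\mathbf{R}\Gamma(\X,\Ox_\X)$ is a retract of a connective
spectrum, and the assertion follows.
\end{proof}

Over a field, the third assertion of theorem \ref{teor.main} strengthens
this. For example, on a curve of positive genus, a K3 surface or a
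nonzero abelian variety, no intermediate t-structure which is smashing or
co-smashing has a Grothendieck heart with a finitely generated generator.
For torsion pairs we get a complete answer.

\begin{teor} \label{teor.VdB}
Let $\X$ be a projective scheme over $k$. The following assertions are
equivalent:
\begin{enumerate}
\item There is a torsion pair $\mathbf{t}$ in $\Qcoh(\X)$ such that
$\Ha_\mathbf{t}$ is a module category;
\item The fibres of $\X\rightarrow\Spec(k)$ have dimension at most one,
and $H^1(\X,\Ox_\X)=0$.
\end{enumerate}
\end{teor}
\begin{proof}
$1)\Longrightarrow 2)$ The vanishing of $H^1(\X,\Ox_\X)$ is a case of
proposition \ref{prop.vanishing}. By theorem \ref{teor.main}, we have
$\tau_\mathbf{t}=\tau_T$ for a perfect complex $T$ which generates $\D$.
Each quasi-coherent sheaf $F$ is in
$\U_\mathbf{t}[-1]\cap\W_\mathbf{t}$. Therefore
\begin{equation} \label{eq.amplitude}
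\Hom_\D(T,F[i])=0,\quad\text{for all }i\neq 0,1.
\end{equation}

Since $\X$ is proper, the largest fibre dimension is attained over a
closed point of $\Spec(k)$. Let $Z$ be an integral closed subscheme of a
closed fibre. It is projective over a field. Let $d$ be its dimension,
$\eta$ its generic point, $\omega^\bullet$ its normalized dualizing
complex and $\mathcal{L}$ an ample line bundle on it. Let $E$ be the
derived restriction to $Z$ of the dual of $T$. Apply (\ref{eq.amplitude})
to the direct image in $\X$ of the residue field of $\eta$. Since $T$ is
a generator, we get that $H^j(E_\eta)\neq 0$ for some $j\in\{0,1\}$.

Serre duality and Serre vanishing give, for $m$ large enough,
\begin{align*}
H^{d+j}(Z,E\otimes\mathcal{L}^{-m})^*&\cong
H^{-d-j}(Z,E^\vee\otimes\omega^\bullet\otimes\mathcal{L}^m)\\
&\cong H^0(Z,\mathcal{G}\otimes\mathcal{L}^m),
\end{align*}
where the tensor products are derived and $\mathcal{G}$ is the cohomology
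sheaf of $E^\vee\otimes\omega^\bullet$ in degree $-d-j$. The stalk
$\omega^\bullet_\eta$ is the residue field of $\eta$ placed in degree
$-d$, so that $\mathcal{G}_\eta\neq 0$. The last group is then nonzero
for large $m$. Taking as $F$ the direct image of $\mathcal{L}^{-m}$ in
(\ref{eq.amplitude}), we obtain $d+j\leq 1$. Hence $d\leq 1$.

$2)\Longrightarrow 1)$ This is Van den Bergh's construction. The ring
$\Gamma=H^0(\X,\Ox_\X)$ is finite over $k$. The morphism
$f:\X\rightarrow\Spec(\Gamma)$ is projective, its fibres have dimension
at most one, and $\mathbf{R}f_*\Ox_\X=\Ox_{\Spec(\Gamma)}$. By
\cite[Section 3.2]{VdB}, there is a vector bundle $T$ on $\X$ which
generates $\D$ and has no higher self-extensions. Cohomology on $\X$
vanishes in degrees greater than one, and so
$\D^{\leq -1}\subseteq T^{\perp_{>0}}$ and
$\D^{\geq 0}\subseteq T^{\perp_{<0}}$. The aisle of $\tau_T$ thus lies
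between $\D^{\leq -1}$ and $\D^{\leq 0}$. By \cite[Lemma 1.1.2]{Pol}, we
have $\tau_T=\tau_\mathbf{t}$ for a torsion pair $\mathbf{t}$ in
$\Qcoh(\X)$, and its heart is a module category.
\end{proof}

\section{Some examples}

The first example shows that the finiteness of $A$ over a commutative
ring cannot be replaced by chain conditions or by finite global
dimension.

\begin{exem} \label{exem.Weyl}
Let $K$ be a field of characteristic zero and let
$R=K\langle x,\partial\rangle/(\partial x-x\partial-1)$ be the first Weyl
algebra, a hereditary noetherian domain. Put $Q=R[x^{-1}]$ and
$\Delta=R/Rx$. Then $T=Q\oplus\Delta[2]$ is a self-small bounded silting
complex which is not compact. The t-structure $\tau_T$ is intermediate
and co-smashing, and its heart is equivalent to
$(Q\times K)-\text{Mod}$, but it is not generated by a classical silting
object.
\end{exem}
\begin{proof}
For each module $M$, the groups $\Hom_R(\Delta,M)$ and
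$\Ext^1_R(\Delta,M)$ are the kernel and the cokernel of the action of $x$
on $M$. This action is bijective on $Q$. On $\Delta\cong K[\partial]$ it
is surjective, with a one-dimensional kernel. For each set $I$ we then
get
$$\Ext^*_R(\Delta,Q^{(I)})=0,\qquad\Ext^1_R(\Delta,\Delta^{(I)})=0,
\qquad\Hom_R(\Delta,\Delta^{(I)})=K^{(I)}.$$
The module $Q/R$ is filtered by copies of $\Delta$, and so it is
isomorphic to $\Delta^{(\mathbb{N})}$. This shows that $R$ is in the
thick subcategory generated by the coproducts of copies of $T$. It also
gives $\Hom_R(Q,Q^{(I)})\cong Q^{(I)}$ and $\Ext^1_R(Q,Q^{(I)})=0$.
Finally, $\Hom_{\D(R)}(Q,\Delta^{(I)}[i])=0$ for $i\geq 2$, since $R$ is
hereditary. So $T$ is a self-small bounded silting complex, with
$\End_{\D(R)}(T)^{op}\cong Q\times K$.

As in the proof of corollary \ref{cor.selfsmall}, $H^0_{\tau_T}(T)$ is a
progenerator of the heart, and $T$ would be compact if $\tau_T$ were
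smashing. But $Q$ is not a finitely generated $R$-module. Hence $\tau_T$
is not smashing, and no compact object generates it.
\end{proof}

The second example shows that the t-structure has to be of bounded type,
even when $A$ is finite dimensional.

\begin{exem} \label{exem.sphere}
Let $K$ be a field and let $A=K[\varepsilon]/(\varepsilon^2)$, with
$\varepsilon$ of degree $2$ and zero differential. The t-structure
$\tau=(\U,\W)$ generated by $A$ in $\D(A)$ is nondegenerate and smashing,
and its heart is equivalent to $K-\text{Mod}$. However, $\D(A)$ has no
classical silting object.
\end{exem}
\begin{proof}
The class $\W$ consists of the dg modules with no cohomology in negative
degrees. So $\tau$ is smashing, $\bigcap_n\W[n]=0$ and $A$ is in the
heart. If $Y\in\bigcap_n\U[n]$, then $K\otimes_A^\mathbf{L}Y=0$. Since
the bimodule $A$ is an extension of two shifts of $K$, this implies that
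$Y=0$.

Let $Y$ be an object of the heart. The cone of the obvious map
$A\otimes_KH^0(Y)\rightarrow Y$ is in $\U$. It has no cohomology in
degrees $\leq 0$, because $H^1(A)=0$, and hence it is also in $\U^\perp$.
So this cone is zero, and the heart consists of the coproducts of copies
of $A$. It is then equivalent to $K-\text{Mod}$.

The bimodule $\Hom_K(A,K)$ is isomorphic to $A[2]$. Therefore
$\Hom_{\D(A)}(T,T[2])$ is the dual of $\End_{\D(A)}(T)$, for each compact
object $T$, and it is nonzero when $T\neq 0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AI} T. Aihara, O. Iyama, \emph{Silting mutation in triangulated
categories}, J. London Math. Soc. 85 (2012), 633--668.

\bibitem{AMV1} L. Angeleri H\"ugel, F. Marks, J. Vit\'oria, \emph{Silting
modules}, Int. Math. Res. Not. (2016), 1251--1284.

\bibitem{AMV2} L. Angeleri H\"ugel, F. Marks, J. Vit\'oria, \emph{Torsion
pairs in silting theory}, Pacific J. Math. 291 (2017), 257--278.

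\bibitem{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux
pervers}, Ast\'erisque 100 (1982).

\bibitem{BM} A. Blumberg, M. Mandell, \emph{Localization theorems in
topological Hochschild homology and topological cyclic homology}, Geom.
Topol. 16 (2012), 1053--1120.

\bibitem{BVdB} A. Bondal, M. Van den Bergh, \emph{Generators and
representability of functors in commutative and noncommutative geometry},
Mosc. Math. J. 3 (2003), 1--36.

\bibitem{Bo} M. Bondarko, \emph{On morphisms killing weights and stable
Hurewicz-type theorems}, J. Inst. Math. Jussieu 23 (2024).

\bibitem{Ch} S. Chase, \emph{Direct products of modules}, Trans. Amer.
Math. Soc. 97 (1960), 457--473.

\bibitem{CGM} R. Colpi, E. Gregorio, F. Mantese, \emph{On the heart of a
faithful torsion theory}, J. Algebra 307 (2007), 841--863.

\bibitem{CMT} R. Colpi, F. Mantese, A. Tonolo, \emph{When the heart of a
faithful torsion pair is a module category}, J. Pure Appl. Algebra 215
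(2011), 2923--2936.

\bibitem{Fu} R. Fushimi, \emph{Silting theory and derived base change},
arXiv:2603.18790.

\bibitem{HRS} D. Happel, I. Reiten, S. Smal\o, \emph{Tilting in abelian
categories and quasitilted algebras}, Mem. Amer. Math. Soc. 120 (1996).

\bibitem{HKM} M. Hoshino, Y. Kato, J. Miyachi, \emph{On t-structures and
torsion theories induced by compact objects}, J. Pure Appl. Algebra 167
(2002), 15--35.

\bibitem{KN} B. Keller, P. Nicol\'as, \emph{Weight structures and simple
dg modules for positive dg algebras}, Int. Math. Res. Not. (2013),
1028--1078.

\bibitem{KY} S. K\"onig, D. Yang, \emph{Silting objects, simple-minded
collections, t-structures and co-t-structures for finite-dimensional
algebras}, Doc. Math. 19 (2014), 403--438.

\bibitem{Kr1} H. Krause, \emph{Smashing subcategories and the telescope
conjecture -- an algebraic approach}, Invent. Math. 139 (2000), 99--133.

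\bibitem{Kr2} H. Krause, \emph{A Brown representability theorem via
coherent functors}, Topology 41 (2002), 853--861.

\bibitem{L1} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud.
170, Princeton Univ. Press, 2009.

\bibitem{L2} J. Lurie, \emph{Higher algebra}, preprint, 2017.

\bibitem{L3} J. Lurie, \emph{Spectral algebraic geometry}, preprint,
2018.

\bibitem{MT} F. Mantese, A. Tonolo, \emph{On the heart associated with a
torsion pair}, Topology Appl. 159 (2012), 2483--2489.

\bibitem{NSZ} P. Nicol\'as, M. Saor\'in, A. Zvonareva, \emph{Silting
theory in triangulated categories with coproducts}, J. Pure Appl. Algebra
223 (2019), 2273--2319.

\bibitem{PS2} C. E. Parra, M. Saor\'in, \emph{On hearts which are module
categories}, arXiv:1403.1728.

\bibitem{PS3} C. E. Parra, M. Saor\'in, \emph{Hearts of t-structures in
the derived category of a commutative Noetherian ring}, Trans. Amer.
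Math. Soc. 369 (2017), 7789--7827.

\bibitem{Pol} A. Polishchuk, \emph{Constant families of t-structures on
derived categories of coherent sheaves}, Mosc. Math. J. 7 (2007),
109--134.

\bibitem{PV} C. Psaroudakis, J. Vit\'oria, \emph{Realisation functors in
tilting theory}, Math. Z. 288 (2018), 965--1028.

\bibitem{To} R. Tomonaga, \emph{Tilting bundles and modifying modules in
relative dimension one}, arXiv:2611.07987.

\bibitem{VdB} M. Van den Bergh, \emph{Three-dimensional flops and
noncommutative rings}, Duke Math. J. 122 (2004), 423--455.

\end{thebibliography}

\end{document}
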